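\documentclass[12pt]{article}
\usepackage{palatino}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Equilibria of Quadratic Voting without Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electorate of expected size $N$ must decide $K$ binary issues. Under
fixed-budget quadratic voting, all voters receive the same allowance of
credits, which have no other use, and casting $v$ votes on an issue costs
$v^2$ credits. We answer the question whether a long agenda makes this rule
efficient, for Poisson electorates with bounded, independent values. If every
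issue has both supporters and opponents in substantial measure, and
$(\log N)^9\ll K\le N^{1/2-\epsilon}$, then the welfare loss per voter and
issue tends to zero uniformly over all equilibria. Neither densities nor a
smoothing of the majority rule is required. No fixed agenda length suffices:
for large $N$ and every $K\le\frac13\log_2N$ there are value distributions for
which an equilibrium decides all $K$ issues wrongly.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a large electorate is to accept or reject each of $K$ proposals,
and that each voter alone knows how much she cares about each of them. In
\emph{fixed-budget quadratic voting}, every voter is given one unit of ``voice
credits''. She may cast $v$ votes on an issue, positive for and negative
against, at a cost of $v^2$ credits, and each issue is decided by the sign of
its vote total. No money changes hands, and unspent credits are worthless.

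This is the form of quadratic voting that has been proposed for public
elections \citep{ps,pw}, because it gives no advantage to wealth. It has been
tested on California ballot initiatives \citep{cs}. Like the storable votes of
\citet{casella}, and unlike the quota mechanisms of \citet{js}, it can be
specified without knowing the distribution of preferences.

The argument for its efficiency is that, on a long agenda, credits should
behave like money. A credit spent on one issue is withdrawn from many others,
so its opportunity cost should be nearly constant, and votes should then be
proportional to values. The idea goes back to \citet{hz}, and \citet{lw18}
formalize it for voters who take the influence of a vote and the value of a
credit as given.

When votes are paid for in money, the corresponding equilibrium question has
been studied closely. \citet{gz} consider normally distributed values.
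\citet{lw19} prove asymptotic efficiency for one binary decision under a
smoothed majority rule, and \citet{eguia} prove it for one choice among several
alternatives under a logit rule. These proofs use a marginal cost that is known
in advance and a differentiable outcome function. For credits spent across
referenda, \citet{georgescu} remark that the literature contains no rigorous
analysis; their own results concern axioms, collusion and computation in a
single-winner variant. To our knowledge it has remained open whether the
equilibria of the fixed-budget game become efficient as the agenda grows.

We show that the answer depends on the length of the agenda relative to the
logarithm of the population. Our results have limits, which we state at the
outset. The population is Poisson, votes are real numbers, and values are
independent across voters and issues. The positive result concerns issues on
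which both sides have something at stake, with at most $N^{1/2-\epsilon}$
issues sharing a budget. Welfare is measured per capita, so errors on issues
with nearly zero mean value count for little.

Within this setting the paper establishes three things.

(1) In every equilibrium, the number of issues that are decided wrongly in a
way that matters is at most a power of $\log N$.

(2) This number can be of order $\log N$, and then it can be the whole agenda.

(3) The influence of different voters can be compared even when the outcome
function is discontinuous and ties are exponentially unlikely, provided one
asks only for an inequality.

\section{Statement of Main Results}

\subsection{Model Assumptions}\label{ssec:model}

As in \citet{myerson98}, the number $M$ of voters is Poisson with mean $N$.
Voters independently draw value vectors $u=(u_1,\dots,u_K)$ from a product
distribution $F_1\times\dots\times F_K$ on $[-1,1]^K$. The distributions $F_k$
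are known to the voters. They may differ from one another, have atoms, and
depend on $N$. We write $\mu_k=Eu_k$.

A \emph{ballot} is a vector $v\in\mathbb R^K$ with $\sum_kv_k^2\le1$. If $V_k$
is the sum of all votes cast on issue $k$, then proposal $k$ is adopted with
probability $\Psi(V_k)$, and a voter with values $u$ receives
$\sum_ku_k\Psi(V_k)$. We assume that
\begin{itemize}
\item[(A1)] $\Psi:\mathbb R\to[0,1]$ is nondecreasing and $\Psi(0)=\frac12$;
\item[(A2)] $\Psi(z)=0$ for $z\le-\frac14$, and $\Psi(z)=1$ for $z\ge\frac14$.
\end{itemize}
This includes \emph{exact majority rule}, in which the sign of $V_k$ decides
and ties are broken by a coin. It also includes arbitrarily steep continuous
approximations to that rule.

A (mixed) strategy is a joint distribution of a value vector $u$ and a ballot
$X=(X_1,\dots,X_K)$, with the prescribed marginal for $u$. In a Poisson game a
voter regards the other voters as a copy of the entire electorate. If she
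casts $v$ votes on issue $k$, she therefore expects adoption with probability
\[
G_k(v)=E\Psi(V_k+v).
\]
An \emph{equilibrium} is a strategy under which, almost surely, $X$ maximizes
$\sum_ku_kG_k(v_k)$ over all ballots and is \emph{sincere}: $X_k>0$ only if
$u_k>0$, and $X_k<0$ only if $u_k<0$. Sincerity merely resolves indifference,
since replacing an insincere vote by $0$ never hurts a voter.

With $U_k$ the sum of all voters' values for issue $k$, the \emph{welfare loss}
per voter and issue is
\[
WL=\frac1{NK}\sum_{k=1}^KE\bigl[U_k^+-U_k\Psi(V_k)\bigr].
\]

\subsection{Existence of Equilibria}

\begin{proposition}\label{prop:existence}
If $\Psi$ is continuous, then an equilibrium exists.
\end{proposition}

The fixed-point argument is in Appendix~\ref{app:existence}. We do not claim
that exact majority rule has an equilibrium for all distributions, although
Theorem~\ref{thm:lower} exhibits some. Our bounds are uniform in $\Psi$ and
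apply to every equilibrium that exists.

\subsection{Rationale for Voice Credits}\label{ssec:rationale}

If each $G_k$ were affine with slope $p_k$, the optimal ballot would be
\[
X_k=p_ku_k\,w(u),\qquad w(u)=\Bigl(\sum\nolimits_jp_j^2u_j^2\Bigr)^{-1/2}.
\]
Issue $k$ would then be decided by a weighted sum of values. If the weight
$w(u)$ were nearly independent of $u_k$, this sum would have the sign of
$\mu_k$.

Both suppositions can fail. Unless an issue is very close, ties are large
deviations, and $G_k$ can vary exponentially over the range of affordable
votes. If votes lie on a lattice, it can be a step function. Moreover, the
chances of a tie on different issues can differ by exponential factors, so
that a single issue absorbs a voter's whole budget however long the agenda is.

\subsection{Main Results}

\subsubsection{Long agendas}

Call issue $k$ \emph{$\epsilon$-contested} if
$\min(Eu_k^+,Eu_k^-)\ge\epsilon$. Its \emph{error probability} $e_k$ is
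$1-G_k(0)$ if $\mu_k>0$, and $G_k(0)$ otherwise. Call the issue an
\emph{$\epsilon$-mistake} if it is $\epsilon$-contested, $|\mu_k|\ge\epsilon$
and $e_k\ge\epsilon$.

\begin{theorem}\label{thm:upper}
For each $\epsilon\in(0,\frac12)$ there is a constant $C_\epsilon$ with the
following property. If $N\ge3$ and $K\le N^{1/2-\epsilon}$, then for all
distributions $F_1,\dots,F_K$ and all $\Psi$ satisfying \textup{(A1)--(A2)},
every equilibrium has at most $C_\epsilon(\log N)^9$ $\epsilon$-mistakes.
\end{theorem}

\begin{corollary}\label{cor:welfare}
Fix $\epsilon_0\in(0,\frac12)$, and suppose that all issues are
$\epsilon_0$-contested. If $N\to\infty$, $K/(\log N)^9\to\infty$ and
$K\le N^{1/2-\epsilon_0}$, then $WL\to0$, uniformly over value distributions,
outcome functions and equilibria.
\end{corollary}

A designer can avoid the upper bound on $K$ by cutting a longer agenda into
blocks of about $N^{1/3}$ issues, each with its own budget. An equilibrium of
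the resulting game induces a mixed equilibrium on every block, so the
corollary still applies. Separate one-person-one-vote referenda, by contrast,
lose a constant amount per voter on every issue where a mild majority faces an
intense minority.

\subsubsection{Short agendas}

\begin{theorem}\label{thm:lower}
For every $K$ there are distributions $F_1,\dots,F_K$, all
$\frac1{16}$-contested and with means at least $\frac1{16}$, for which the
following holds. If $N\ge\max(8^K,N_0)$, where $N_0$ is an absolute constant,
then exact majority rule has a pure equilibrium in which each proposal is
adopted with probability at most $\exp(-N^{1/3}/16)$.
\end{theorem}

Thus the bound in Theorem~\ref{thm:upper} cannot be reduced below order
$\log N$, and efficiency fails if one lets $N\to\infty$ first and $K\to\infty$
afterwards. We have not determined the correct power of the logarithm.

\subsection{Proof of Theorem \ref{thm:upper}: Two Main Ideas}

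\textbf{One-Sided Consensus.} To show that a good proposal cannot lose, we need
not show that all voters have the same marginal influence. It is enough that
supporters have at least as much as opponents. If they had less, then ties
would typically contain too many opponents or too few supporters. Correcting
these counts would produce much likelier electorates with \emph{higher} vote
totals, so it suffices to bound the probability of those higher totals.
Comparing pivot probabilities through ratios of sampling weights is the device
behind the weak consensus lemma of \citet{lw19}, and behind the offset theorem
of \citet{myerson00}. We prove one-sided forms that require no polynomial lower
bound on the probability of a tie.

\medskip\noindent
\textbf{Self-Financed Deviations.} The required bound on higher totals comes
from the equilibrium condition. A voter who opposes many proposals can trim
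those votes slightly and use the savings to make one of them $h$ times larger.
This costs of order $h^2$, whereas a failure of consensus would make the gain
exponential in $h$. A voter who concentrates her opposition on a few proposals
cannot afford such a deviation. We show that she would do better by trimming
one large vote to buy many small ones.

\subsection{Plan of the Paper}

Section~\ref{sec:basic} collects preliminary estimates, and
section~\ref{sec:consensus} proves the consensus inequalities. In
section~\ref{sec:window} we find, for each mistake, a range of vote sizes in
which the wrong side holds its own. Sections~\ref{sec:narrow} and
\ref{sec:broad} treat the two kinds of voters who might cast these votes and
complete the proof of Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower} is
proved in section~\ref{sec:lower}.

\subsection{Notation}

We write $\ell=\log N$. The letters $c,C$ denote positive constants that depend
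only on $\epsilon$. We always assume $N$ large in terms of $\epsilon$; smaller
$N$ are covered by increasing $C_\epsilon$. The subscript $k$ is dropped when
only one issue is under discussion.

Give each voter an independent label, uniform on $[0,1]$. The triples
$(u,X,\text{label})$ form a Poisson process $\Pi$ whose intensity $\nu$ is
nonatomic and has total mass $N$. A \emph{class} $A$ is a measurable set of
triples, its \emph{size} is $\nu(A)$, and $\#A$ is the number of its members in
$\Pi$. Null classes are ignored.

Reversing the signs of values and votes on one issue replaces that issue's
outcome function by $1-\Psi(-z)$, which again satisfies (A1)--(A2). No
argument below requires different issues to have the same outcome function. We
may therefore assume that every mistake satisfies
\begin{equation}\label{eq:mistake}
\mu_k\ge\epsilon\quad\text{and}\quad G_k(0)\le1-\epsilon .
\end{equation}

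\section{Equilibria: Basic Properties}\label{sec:basic}

We use two standard facts about Poisson processes, the insertion formula
\eqref{eq:mecke} and the Poincar\'e inequality \eqref{eq:poincare}. Both are
stated in Appendix~\ref{app:poisson}. The first gives, for every class $A$ and
every $t\ge0$,
\begin{equation}\label{eq:palm}
\int_A\bigl(G(X+t)-G(X)\bigr)\,d\nu
=E\bigl[\#A\,\bigl(\Psi(V+t)-\Psi(V)\bigr)\bigr].
\end{equation}

\subsection{The Influence of a Single Ballot}

The next lemma rests on a Poisson form of the bound of \citet{ans} on average
influence. It is the only place where the upper bound on $K$ is used.

\begin{lemma}\label{lem:stake}
In equilibrium, every $\epsilon$-contested issue satisfies
$G_k(1)-G_k(0)\le N^{-\epsilon}/\epsilon$.
\end{lemma}

\begin{proof}
For each issue $j$, the insertion formula and the Cauchy--Schwarz inequality
give
\[
\int|G_j(X_j)-G_j(0)|\,d\nu
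=\operatorname{cov}\bigl(\#\{X_j>0\}-\#\{X_j<0\},\,\Psi(V_j)\bigr)\le\sqrt N .
\]
A voter may abstain, or spend everything in favor of proposal $k$. Hence
\[
u_k^+\bigl(G_k(1)-G_k(0)\bigr)\le\sum\nolimits_ju_j\bigl(G_j(X_j)-G_j(0)\bigr).
\]
Integration yields $\epsilon N(G_k(1)-G_k(0))\le K\sqrt N$.
\end{proof}

\subsection{Classes Are Representative on Most Issues}

\begin{lemma}\label{lem:entropy}
Let $A$ be a class of size at least $1$, and let $a>0$. For all but
$\ell/(2a^2)$ issues $k$, the distribution of $u_k$ within $A$ is within total
variation distance $a$ of $F_k$.
\end{lemma}

\begin{proof}
The distribution of $u$ within $A$ has density at most $N$ with respect to
$\prod F_k$, so its relative entropy is at most $\ell$. Relative entropy with
respect to a product measure is at least the sum of the relative entropies of
the marginals. By Pinsker's inequality, each exceptional issue contributes at
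least $2a^2$ to this sum.
\end{proof}

\section{One-Sided Consensus Estimates}\label{sec:consensus}

Fix an issue and a step size $x>0$, and put
\[
\psi(z)=\Psi(z+x)-\Psi(z),\qquad \Delta=G(X+x)-G(X).
\]
Thus $\Delta$ is the influence a voter gains by raising her vote one step, and
$\int_A\Delta\,d\nu=E[\#A\,\psi(V)]$ by \eqref{eq:palm}. The two lemmas of this
section hold for arbitrary strategies. The first applies when a tie is not too
unlikely in comparison with adoption.

\begin{lemma}\label{lem:global}
Let $\gamma=G(x)-G(0)$, and suppose that $0<G(x)\le e^D\gamma$. Then
\begin{itemize}
\item[(i)] $\int_A\Delta\,d\nu\le2(\nu(A)+D)\gamma$ for every class
$A\subset\{X\le0\}$; and
\item[(ii)] $\nu\{X\ge0,\ \Delta<\gamma/2\}\le7D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E^*$ denote expectation under the probability measure with density
$\psi(V)/\gamma$, so that $\int_A\Delta\,d\nu=\gamma E^*\#A$. Weighting the law
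of $\Pi$ by $t^{\#A}e^{-(t-1)\nu(A)}$ multiplies the intensity on $A$ by $t$.
This makes $V$ stochastically smaller if $t=2$ and $A\subset\{X\le0\}$, and
also if $t=\frac12$ and $A\subset\{X\ge0\}$. In either case Jensen's
inequality gives
\[
t^{E^*\#A}\le E^*t^{\#A}\le\gamma^{-1}E\bigl[t^{\#A}\Psi(V+x)\bigr]
\le\gamma^{-1}e^{(t-1)\nu(A)}G(x)\le e^{(t-1)\nu(A)+D}.
\]
The case $t=2$ is (i). For the class $A$ in (ii) we have
$E^*\#A\le\nu(A)/2$, so the case $t=\frac12$ gives $(1-\log2)\nu(A)\le2D$.
\end{proof}

The second lemma uses only local information, and remains useful for classes
of bounded size.

\begin{lemma}\label{lem:local}
Let $0<\eta<\frac14$ and $\alpha,\rho,\Gamma>0$, and let $h$ be an integer with
$1\le h\le\eta\alpha/2$. Let $B\subset\{-\rho\le X<0\}$ be a class of size at
least $\alpha$. Suppose that
\begin{equation}\label{eq:growth}
G(X+x)-G(X-h\rho)\le\Gamma\Delta\quad\text{on }B,
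\end{equation}
and that $3\Gamma(1+\eta/2)^{-h}\nu(B)\le\eta\alpha$. Then for some
$\gamma\ge0$,
\[
\nu\bigl(B\cap\{\Delta>\gamma\}\bigr)\le\alpha
\quad\text{and}\quad
\nu\{0\le X\le\rho,\ \Delta<(1-3\eta)\gamma\}\le\alpha .
\]
\end{lemma}

\begin{proof}
Let $B_0$ be a subclass of $B$ of size $\alpha$ on which $\Delta$ is largest,
and let $\gamma$ be the average of $\Delta$ over $B_0$. The first assertion is
immediate, and $\int_B\Delta\,d\nu\le\gamma\nu(B)$. For the second it suffices
to show that $\int_A\Delta\,d\nu\ge(1-3\eta)\gamma\alpha$ for every class
$A\subset\{0\le X\le\rho\}$ of size $\alpha$.

Put $\chi(z)=\Psi(z+x)-\Psi(z-h\rho)$. By monotonicity,
\begin{equation}\label{eq:chi}
\psi(z)\le\chi(z+t)\qquad\text{for }0\le t\le h\rho .
\end{equation}
By the insertion formula and \eqref{eq:growth},
$W:=E[\#B\,\chi(V)]\le\Gamma\gamma\nu(B)$. Consider the events
\[
\Omega_1=\{\#B_0>(1+\eta)\alpha\},\qquad \Omega_2=\{\#A<(1-\eta)\alpha\}.
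\]

Insert $h$ voters from $B_0$, with vote total $S\in[-h\rho,0]$. By
\eqref{eq:mecke} and \eqref{eq:chi},
\[
E\bigl[(\#B_0)_h\,(\#B-h)^+\psi(V)\bigr]
=\alpha^hE[\#B\,\psi(V+S)]\le\alpha^hW .
\]
On $\Omega_1$ we have $(\#B_0)_h\ge((1+\eta/2)\alpha)^h$ and
$\#B-h\ge\#B/2$. Hence $E[\#B\,\psi(V);\Omega_1]\le2(1+\eta/2)^{-h}W$.

Next insert $h$ voters from $A$, with vote total $S\in[0,h\rho]$. In the same
way,
\begin{align*}
\alpha^hE[\#B\,\psi(V);\Omega_2]&\le\alpha^hE[\#B\,\chi(V+S);\Omega_2]\\
&=E\bigl[(\#A)_h\,\#B\,\chi(V);\ \#A<(1-\eta)\alpha+h\bigr]
\le((1-\eta/2)\alpha)^hW .
\end{align*}
Together these bounds give
\[
E[\#B\,\psi(V);\Omega_1\cup\Omega_2]\le3(1+\eta/2)^{-h}W\le\eta\alpha\gamma .
\]
Outside $\Omega_1\cup\Omega_2$ we have $\#B_0\le\frac{1+\eta}{1-\eta}\#A$.
Therefore
\[
\alpha\gamma=E[\#B_0\,\psi(V)]
\le\eta\alpha\gamma+\frac{1+\eta}{1-\eta}\int_A\Delta\,d\nu ,
\]
and the claim follows because $(1-\eta)^2/(1+\eta)\ge1-3\eta$.
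\end{proof}

\section{Locating the Opposition}\label{sec:window}

Equilibrium votes may be spread over many orders of magnitude. We now isolate
one of them. Set
\[
\eta=\epsilon/20,\qquad r=\lceil6/\eta\rceil,\qquad L=\eta^{-r},\qquad
\varphi_s(y)=\min(y,Ls/\eta)\,\one_{\{y>\eta s\}} .
\]

\begin{lemma}\label{lem:window}
For every mistake there are an integer power $s$ of $\eta$, with
$cN^{-2}\le s\le1$, and a class $B\subset\{s<-X\le Ls\}$ such that
\begin{gather}
\int_B|X|\,d\nu\ge(1-\eta)\int\varphi_s(X^+)\,d\nu-\ell^{1/4}Ls/\eta,
\label{eq:W1}\\
\nu(B)\ge\sqrt\ell,\qquad s\,\nu(B)\ge c/\ell,\label{eq:W2}\\
\nu\{|X|>a\}\le C\ell\,\nu(B)\,s/a\qquad\text{for }0<a\le s.\label{eq:W3}
\end{gather}
\end{lemma}

\begin{proof}
Divide the negative votes into cells $H_i=\{\eta^{i+1}<-X\le\eta^i\}$,
$i\ge0$. Call $H_i$ \emph{dense} if $\nu(H_i)\ge\sqrt\ell$ and
$\eta^i\ge N^{-2}$. Let $Q$ be the union of the cells with
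$i<\epsilon\sqrt\ell/4$ that are not dense. Then $\nu(Q)\le\epsilon\ell/2$.

We first show that the proposal loses even without $Q$. Let $V'$ be the total
vote outside $Q$, and let $S_i$ be the partial sums of an independent sequence
of votes drawn from $Q$, so that we may take $V=V'+S_{\#Q}$. Since
$S_{i+1}+1\ge S_i$,
\[
\Psi(V'+1)-\Psi(V)\le\sum_{i=0}^{\#Q}\bigl(\Psi(V'+S_i+1)-\Psi(V'+S_i)\bigr).
\]
Now $P\{\#Q\ge i\}\le\nu(Q)^i/i!=e^{\nu(Q)}P\{\#Q=i\}$. Taking expectations
and using Lemma~\ref{lem:stake}, we obtain
\[
E\Psi(V'+1)-G(0)\le e^{\nu(Q)}\bigl(G(1)-G(0)\bigr)=o(1).
\]
By \eqref{eq:mistake} and (A2), it follows that
\begin{equation}\label{eq:loses}
P\{V'<-3/4\}\ge\epsilon/2 .
\end{equation}

We split $V'$ into three parts. On the cells that are neither dense nor part
of $Q$, the integral of $|X|$ is at most
$\sqrt\ell\sum_{i\ge\epsilon\sqrt\ell/4}\eta^i+N^{-1}=o(1)$.

Let $T$ be the integral of $|X|$ over the dense cells. The total vote of these
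cells has mean $-T$ and variance at most
$\sum_{\text{dense}}\eta^{2i}\nu(H_i)\le T^2/(\eta^2\sqrt\ell)$.

For the positive votes, let $t=\inf\{t'\ge0:\nu\{X>t'\}\le\ell^{1/4}\}$, and
put $\tilde X=\min(X^+,t)$ and $\tilde T=\int\tilde X\,d\nu$. Then
$\nu\{X>t\}\le\ell^{1/4}$ and $\tilde T\ge t\ell^{1/4}$. The sum of the
truncated votes $\tilde X$ has mean $\tilde T$ and variance at most
$t\tilde T\le\tilde T^2\ell^{-1/4}$.

By the inequalities of Markov and Chebyshev,
$V'\ge(1-o(1))\tilde T-(1+o(1))T-\frac14$ with probability $1-o(1)$. Comparison
with \eqref{eq:loses} gives
\[
T\ge1/3\qquad\text{and}\qquad\tilde T\le(1+o(1))T .
\]

For each integer power $s$ of $\eta$, let $B(s)$ be the union of the dense
cells contained in $\{s<-X\le Ls\}$. Every dense cell belongs to exactly $r$ of
these classes. Also $\sum_s\varphi_s(y)\le(r+4)y$: there are $r+2$ values of
$s$ with $\eta s<y\le Ls/\eta$, and the smaller values contribute a geometric
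series with sum at most $2y$. Since $(1-\eta)(r+4)\le r-2$,
\[
\sum_s\Bigl(\int_{B(s)}|X|\,d\nu-(1-\eta)\int\varphi_s(\tilde X)\,d\nu\Bigr)
\ge rT-(r-2)\tilde T\ge T .
\]
Only $O(\ell)$ of the classes $B(s)$ are nonempty, and they have
$cN^{-2}\le s\le1$. So one of them, $B=B(s)$, contributes a term of at least
$cT/\ell$.

Inequality \eqref{eq:W1} follows because $\tilde X=X^+$ outside a class of size
$\ell^{1/4}$. The class $B$ contains a dense cell, and $Ls\,\nu(B)\ge cT/\ell$;
this gives \eqref{eq:W2}. Finally,
$\nu\{|X|>a\}\le\nu(Q)+\ell^{1/4}+(T+\tilde T+o(1))/a$, which gives
\eqref{eq:W3}.
\end{proof}

There are $O(\ell)$ possible values of $s$ and $O(\ell)$ dyadic ranges for
$\nu(B)$. Hence we can find $s$, a number $n\in[\sqrt\ell,N]$, and a set $\cK$
of $m$ mistakes that share this value of $s$ and whose classes $B_k$ satisfy
$n\le\nu(B_k)\le2n$, such that
\begin{equation}\label{eq:pigeon}
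\text{number of mistakes}\le C\ell^2m .
\end{equation}

Let $\delta=\eta^2/(36L)$, and let $q$ be a constant, depending only on
$\epsilon$, that will be specified in section~\ref{sec:broad}. Call a voter
\emph{broad} if she belongs to at least $q$ of the classes $B_k$, $k\in\cK$,
and \emph{narrow} otherwise. Call an issue $k\in\cK$ \emph{narrowly opposed}
if the narrow members of $B_k$ form a class of size greater than $\delta n$.

\section{Narrow Opposition}\label{sec:narrow}

\begin{proposition}\label{prop:narrow}
If at least $m/2$ issues are narrowly opposed, then $m\le C\ell^7$.
\end{proposition}

Cover $[s,Ls]$ by boundedly many intervals $[b,1.1b]$. Under the hypothesis of
the proposition, we obtain a number $b\in[s,Ls]$, a set $\cK_1\subset\cK$ of at
least $cm$ issues, and classes
\[
A_k\subset B_k\cap\{b\le-X_k\le1.1b\},\qquad k\in\cK_1,
\]
of narrow voters, all of the same size $n_1=cn$. No voter belongs to $q$ of
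these classes. Let $p$ be the integer with $\ell^3\le2^p<2\ell^3$. In this
section we put
\[
y=0.55\,b,\qquad x=2^{-p}y,\qquad \gamma_k=G_k(x)-G_k(0),
\]
and we define $\Delta_k$ using this step size $x$.

Let $\Omega=\{M\le N^2\}$ and $\theta=e^{-N^2}$. The Poisson tail bound gives
$E[N+M;\Omega^c]\le\theta$. Since the electorate may be empty, we also have
$G_k(0)\ge e^{-N}/2$. We begin by showing that near-ties at the coarse scale
$y$ are not too rare.

\begin{lemma}\label{lem:coarse}
There is a constant $C_1$ such that
$G_k(y)-G_k(-y)\ge e^{-C_1\ell^2n}G_k(0)$ for all $k\in\cK_1$.
\end{lemma}

\begin{proof}
Let $\pi=P\{V>\frac14\}$, so that $\pi\le G(0)\le1-\epsilon$. If an additional
voter changes $\one_{\{V>1/4\}}$, then the total lies in $(\frac14,\frac54]$
either with her or without her. By \eqref{eq:poincare} and \eqref{eq:mecke},
\[
\epsilon\pi\le E\bigl[N+M;\ \tfrac14<V\le\tfrac54\bigr]
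\le2N^2P\bigl(\{\tfrac14<V\le\tfrac54\}\cap\Omega\bigr)+\theta .
\]
Since $G(0)\le\pi+E[\Psi(V);V\le\frac14,\,\Omega]+\theta$, it follows that
\begin{equation}\label{eq:nearcap}
E\bigl[\Psi(V);\ V\le\tfrac54,\ \Omega\bigr]\ge N^{-3}G(0).
\end{equation}

Let $S_i$ be the partial sums of independent votes drawn from $A_k$. Put
$i_0=\lceil2/b\rceil$, which is at most $C\ell n$ by \eqref{eq:W2}, and
$\chi(z)=\Psi(z+y)-\Psi(z-y)$. We have $S_{i+1}+y\ge S_i-y$ and
$S_{i_0}\le-2$. Telescoping therefore gives
\[
\Psi(z)\le\sum_{i=0}^{i_0}\chi(z+S_i)\qquad\text{for }z\le\tfrac54 .
\]
By the insertion formula, for $i\le i_0$,
\[
E[\chi(V+S_i);\Omega]=n_1^{-i}E\bigl[(\#A_k)_i\,\chi(V);\ M\le N^2+i\bigr]
\le(2N^2)^{i_0}E\chi(V).
\]
So the left side of \eqref{eq:nearcap} is at most
$(i_0+1)(2N^2)^{i_0}(G(y)-G(-y))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:narrow}]
Let $D=(C_1+2)\ell^2n$. Call $j\in\cK_1$ \emph{regular} if
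$G_j(x)\le e^D\gamma_j$, so that Lemma~\ref{lem:global} applies to it.

\medskip\noindent\emph{Step 1: Separating the issues.}
Let $O_j$ consist of the voters with $|X_j|>x$ together with, if $j$ is
regular, those with $X_j\ge0$ and $\Delta_j<\gamma_j/2$. By \eqref{eq:W3} and
Lemma~\ref{lem:global}(ii), $\nu(O_j)\le C\ell^4n$.

Call an ordered pair $(k,j)$ of distinct issues in $\cK_1$ \emph{linked} if
$\nu(A_k\cap O_j)>\epsilon n_1/8$, or if the distribution of $u_j$ within $A_k$
is at total variation distance more than $\epsilon/8$ from $F_j$. Because
$\sum_k\nu(A_k\cap O_j)\le q\nu(O_j)$, the first condition holds for at most
$C\ell^4$ values of $k$ for each $j$. By Lemma~\ref{lem:entropy}, the second
holds for at most $C\ell$ values of $j$ for each $k$. Tur\'an's theorem now
provides a set $\cK_2\subset\cK_1$ that contains no linked pair and satisfies
\begin{equation}\label{eq:turan}
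|\cK_2|\ge cm/\ell^4 .
\end{equation}
Every $\epsilon$-contested issue has $P\{\pm u_j\ge\epsilon/2\}\ge\epsilon/2$
for both signs. Hence for distinct $k,j\in\cK_2$, each of the two classes
\[
A^\pm_{kj}=(A_k\setminus O_j)\cap\{\pm u_j\ge\epsilon/2\}
\]
has size at least $\epsilon n_1/4$.

\medskip\noindent\emph{Step 2: All but $p$ issues of $\cK_2$ are regular.}
Put $g_k(t)=G_k(t)-G_k(0)+\theta$. By \eqref{eq:palm},
\begin{equation}\label{eq:crude}
\int\bigl(G_k(X_k+t)-G_k(X_k)\bigr)\,d\nu\le N^2g_k(t).
\end{equation}
Let $t=2^ix$ with $0\le i<p$, so that $t\le0.275\,b$. A member of $A_k$ who
raises $X_k$ by $t$ saves at least $2bt-t^2\ge4t^2$ credits. She can then
change her vote on $j$ to $\pm2t$.

On $A^+_{kj}$ we have $0\le X_j\le x$, and the change to $2t$ gains at least
$\frac\epsilon2(G_j(2t)-G_j(x))$. On $A^-_{kj}$ we have $-x\le X_j\le0$, and
the change to $-2t$ gains at least
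\[
\tfrac\epsilon2\bigl(G_j(X_j)-G_j(-2t)\bigr)
\ge\tfrac\epsilon2\bigl(G_j(0)-G_j(-2t)-\Delta_j\bigr).
\]
In equilibrium neither gain exceeds $G_k(X_k+t)-G_k(X_k)$. Integrate these
inequalities over the two classes, apply \eqref{eq:crude} to both issues, and
add $g_j(x)$. The result is
\[
G_j(2t)-G_j(-2t)+\theta\le CN^2\bigl(g_k(t)+g_j(x)\bigr).
\]
Choose $k\in\cK_2$ to minimize $g_k(t)$. Then for every other $j\in\cK_2$,
\[
g_j(2t)\le G_j(2t)-G_j(-2t)+\theta\le N^3g_j(t).
\]
For all but $p$ issues this holds at all $p$ values of $t$. For such an issue,
$G_j(y)-G_j(-y)\le N^{3p}g_j(x)$. Since $N^{3p}\le e^{\ell^2}$,
Lemma~\ref{lem:coarse} gives
\[
g_j(x)\ge e^{-(C_1+1)\ell^2n}G_j(0)\ge2\theta ,
\]
where the last inequality uses $n\le N$. Thus $\gamma_j\ge g_j(x)/2$, and
$G_j(x)=G_j(0)+\gamma_j\le e^D\gamma_j$.

\medskip\noindent\emph{Step 3: A profitable deviation.}
Suppose that $\cK_2$ has more than $J=\lfloor\ell^3/3\rfloor$ regular issues.
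Let $k$ be a regular issue with the smallest $\gamma_k$, and choose $J$ others.
A member of $A_k$ who raises $X_k$ by $x$ saves at least $xb\ge\ell^3x^2$
credits and loses at most $\Delta_k$. Raising a vote in $[0,x]$ by $x$ costs at
most $3x^2$. She can therefore do so on every chosen issue $j$ for which she
belongs to $A^+_{kj}$, and each time she gains at least
$\epsilon\gamma_j/4\ge\epsilon\gamma_k/4$. Integrating the equilibrium
condition over $A_k$ and using Lemma~\ref{lem:global}(i), we get
\[
J\cdot\frac{\epsilon n_1}4\cdot\frac{\epsilon\gamma_k}4
\le\int_{A_k}\Delta_k\,d\nu\le2(n_1+D)\gamma_k .
\]
As $\gamma_k>0$, this says $c\ell^3n\le C\ell^2n$, which is false for large
$N$. Hence $|\cK_2|\le p+J$, and \eqref{eq:turan} gives $m\le C\ell^7$.
\end{proof}

\section{Broad Opposition: Proof of Theorem \ref{thm:upper}}\label{sec:broad}

\begin{proposition}\label{prop:broad}
If fewer than $m/2$ issues are narrowly opposed, then $m\le C\ell^2$.
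\end{proposition}

In this section the step size is $x=\eta s$, and $\rho=Ls/\eta$. Choose a
constant integer $h$ so large that, with
$q_0=\lceil(h+1)^2L^2/\eta^3\rceil$,
\begin{equation}\label{eq:h}
18\,q_0L\,(1+\eta/2)^{-h}\le\eta\delta .
\end{equation}
This is possible because $q_0$ grows only quadratically in $h$. Put
$q_1=2q_0L/\eta$ and $q=\lceil8(q_0+q_1)/\delta\rceil$.

\subsection{The price of a credit}

Consider a broad voter. If she belongs to $B_k$, then raising $X_k$ by $x$
saves $2x(|X_k|-x/2)\in[xs,2xLs]$ credits and loses utility $u_k^-\Delta_k$.
Among these issues, let $\cJ$ be the $q_0$ with the smallest ratio of loss to
saving, ties being broken by index. Let $\lambda$ be the largest ratio in
$\cJ$, and let $\sigma$ be the total saving on $\cJ$. Then
\begin{equation}\label{eq:sigma}
(h+1)^2\rho^2\le q_0xs\le\sigma\le2q_0xLs
\qquad\text{and}\qquad 3x\rho\le\eta\sigma/2 .
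\end{equation}
She can obtain $\sigma$ credits at a loss of at most $\lambda\sigma$. In
equilibrium, therefore,
\begin{equation}\label{eq:principle}
\text{\emph{a change outside $\cJ$ that costs at most $\sigma$ gains at most
$\lambda\sigma$.}}
\end{equation}
Say that she \emph{moderately supports} $k\in\cK$ if $u_k>0$ and $X_k\le\rho$.
Such an issue is not in $\cJ$.

\begin{lemma}\label{lem:price}
Every broad voter has the following properties.
\begin{itemize}
\item[(a)] If she belongs to $B_k$ and $k\notin\cJ$, then
\[
u_k^-\Delta_k\ge2x\lambda\,(|X_k|-x/2)\quad\text{and}\quad
G_k(X_k+x)-G_k(X_k-h\rho)\le3q_0L\,\Delta_k .
\]
\item[(b)] For all but $q_1$ of the issues that she moderately supports,
\begin{equation}\label{eq:support}
u_k\Delta_k\le(1+\eta)\,2x\lambda\,(X_k+x/2).
\end{equation}
\item[(c)] If she moderately supports some issue, then $\lambda>0$.
\end{itemize}
\end{lemma}

\begin{proof}
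(a) The first inequality holds by the choice of $\cJ$, and it implies
$u_k^-\Delta_k\ge\lambda xs$. Lowering $X_k$ by $h\rho$ costs at most
$(h+1)^2\rho^2\le\sigma$. By \eqref{eq:principle} and \eqref{eq:sigma},
\[
u_k^-\bigl(G_k(X_k)-G_k(X_k-h\rho)\bigr)\le\lambda\sigma
\le2q_0L\,u_k^-\Delta_k .
\]
Sincerity gives $u_k^->0$, and the second inequality follows.

(b) Raising a moderately supporting vote by $x$ costs
$2x(X_k+x/2)\in[x^2,3x\rho]$. Suppose that \eqref{eq:support} fails for more
than $q_1\ge\sigma/x^2$ issues. Then some nonempty set of them has total cost
between $\sigma-3x\rho\ge(1-\eta/2)\sigma$ and $\sigma$. Raising the votes on
this set gains strictly more than
$(1+\eta)(1-\eta/2)\lambda\sigma\ge\lambda\sigma$, contrary to
\eqref{eq:principle}.

(c) Raising a moderately supporting vote $v$ by $h\rho$ costs at most $\sigma$.
By \eqref{eq:principle}, it suffices to show that $G_k(v+h\rho)>G_k(v)$. Let
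$S_i$ be the partial sums of independent votes drawn from $B_k$. Their steps
lie in $[-h\rho,-s]$, so
\[
\sum_{i\ge0}\bigl(\Psi(v+h\rho+S_i)-\Psi(v+S_i)\bigr)\ge\Psi(v+h\rho)\ge\tfrac12 .
\]
Some term therefore has positive expectation. For each $i$, there is positive
probability that the electorate consists of exactly $i$ voters, all in $B_k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:broad}}

Let $Z_k$ be the class of broad voters for whom $k\in\cJ$ or $k$ is one of the
exceptions in Lemma~\ref{lem:price}(b). The broad voters form a class of size
at most $2nm/q$. Hence
\[
\sum_{k\in\cK}\nu(Z_k)\le(q_0+q_1)\,2nm/q\le\delta nm/4 .
\]
So at least $m/4$ issues are not narrowly opposed and satisfy
$\nu(Z_k)\le\delta n$. Fix such an issue and drop its subscript.

Let $B'$ consist of the broad members of $B$ outside $Z$. Its size is between
$n/2$ and $2n$. By Lemma~\ref{lem:price}(a) and \eqref{eq:h},
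Lemma~\ref{lem:local} applies to $B'$ with $\alpha=\delta n$ and
$\Gamma=3q_0L$; the condition $h\le\eta\alpha/2$ holds because
$n\ge\sqrt\ell$. Let $\gamma$ be the number it provides. Let $O$ be the union
of $Z$, the narrow part of $B$, and the two exceptional classes of
Lemma~\ref{lem:local}. Then $\nu(O)\le4\delta n$.

For a broad voter put $z=\gamma/(2x\lambda)$, with $z=\infty$ if $\lambda=0$.
For a narrow voter put $z=0$. Define the weight
\[
w=\min(z,\rho)\,\one_{\{z\ge s/2\}} .
\]
We claim that outside $O$ the following one-sided forms of proportionality
hold:
\begin{align}
w\ge s/2\quad\text{and}\quad|X|&\le w\,(u^-+2\eta)&&\text{on }B,\label{eq:neg}\\
\varphi_s(X^+)&\ge w\,(u^+-8\eta)&&\text{for all voters.}\label{eq:pos}
\end{align}

On $B\setminus O$ we have $\Delta\le\gamma$, so Lemma~\ref{lem:price}(a) gives
$zu^-\ge|X|-x/2\ge(1-\eta)|X|$. In particular $z\ge s/2$. If $z\le\rho$, this
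proves \eqref{eq:neg}. If $z>\rho$, then $|X|\le Ls=\eta w$, and
\eqref{eq:neg} holds again.

Inequality \eqref{eq:pos} is trivial if $w=0$, if $u\le0$, or if $X>\rho$. In
the remaining case the voter is broad and moderately supports the issue, so
$\lambda>0$. Outside $O$ she satisfies both \eqref{eq:support} and
$\Delta\ge(1-3\eta)\gamma$. Hence $X+x/2\ge(1-4\eta)zu\ge w(u-4\eta)$. Now
\eqref{eq:pos} follows from $\varphi_s(X)\ge X-\eta s$ and $s\le2w$.

Let $I=\int w\,d\nu$. By \eqref{eq:neg}, $I\ge ns/4$. Substitute
\eqref{eq:neg} and \eqref{eq:pos} into \eqref{eq:W1}. The class $O$ contributes
an error of at most $4\delta n\rho$ to each side, and the last term of
\eqref{eq:W1} is at most $\delta n\rho$. Since $9\delta n\rho=\eta ns/4$, we
obtain
\begin{equation}\label{eq:biased}
\int wu\,d\nu\le11\eta I+9\delta n\rho\le12\eta I .
\end{equation}

It remains to show that few issues can satisfy \eqref{eq:biased}. Order the
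broad voters by increasing $\lambda$, breaking ties by label, and let $A(t)$ be
the initial segment of size $t$. These classes do not depend on the issue.
Apply Lemma~\ref{lem:entropy}, with $a=\eta/2$, to the $O(\ell)$ segments whose
sizes have the form $(1+\eta)^i$, $i\ge0$. For all but $C\ell^2$ issues
$k\in\cK$, the average of $u_k$ over each of these segments is at least
$\mu_k-\eta\ge19\eta$. For these issues, rounding $t$ down to such a size (or
to $0$, if $t<1$) gives
\begin{equation}\label{eq:segments}
\int_{A(t)}u_k\,d\nu\ge17\eta t-2\qquad\text{for every }t .
\end{equation}
The weight $w$ vanishes on narrow voters and is a nonincreasing function of
$\lambda$ on broad ones. So each class $\{w>y\}$, $0<y<\rho$, is one of the
$A(t)$. Integrating \eqref{eq:segments} over $y$ yields
$\int wu_k\,d\nu\ge17\eta I-2\rho$. This is incompatible with
\eqref{eq:biased} for large $N$, because $I/\rho\ge c\sqrt\ell$. Therefore
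$m/4\le C\ell^2$.\qed

\subsection{Proofs of Theorem \ref{thm:upper} and Corollary \ref{cor:welfare}}

Propositions~\ref{prop:narrow} and \ref{prop:broad} show that $m\le C\ell^7$ in
all cases. The theorem follows from \eqref{eq:pigeon}.

For the corollary, note that $U\mapsto U^+-U\Psi(V_k)$ has Lipschitz constant
$1$, and that $E|U_k-N\mu_k|\le\sqrt N$. Hence
\[
E\bigl[U_k^+-U_k\Psi(V_k)\bigr]\le N|\mu_k|e_k+\sqrt N .
\]
Let $0<\epsilon\le\epsilon_0$. An issue that is not an $\epsilon$-mistake has
$|\mu_k|e_k\le\epsilon$. Therefore
\[
WL\le\epsilon+C_\epsilon\ell^9/K+N^{-1/2},
\]
and $\epsilon$ is arbitrary.\qed

\section{Short Agendas: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $d_k=2^{k-K-2}\le\frac14$. Let $F_k$ put mass $\frac12$ at $0$, mass
$(1-d_k)/4$ at $1$, and mass $(1+d_k)/4$ at $-\frac14$. Then
$Eu_k^-\ge\frac1{16}$ and $\mu_k=(3-5d_k)/16\ge\frac1{16}$.

Consider the strategy in which a voter finds the first issue $k$ with
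$u_k\ne0$ and spends her whole budget there, voting $\operatorname{sgn}u_k$.
She abstains if there is no such issue. With $n_k=2^{-k}N$, the total $V_k$ is
the difference of independent Poisson variables with means $n_k(1-d_k)/2$ and
$n_k(1+d_k)/2$. Comparing Poisson weights gives, for every integer $i$,
\[
P\{V_k=i\}=e^{-I_k}\Bigl(\frac{1-d_k}{1+d_k}\Bigr)^{i/2}P\{W_k=i\},
\qquad I_k=\frac{n_kd_k^2}{1+\sqrt{1-d_k^2}},
\]
where $W_k$ is the difference of two independent Poisson variables with the
common mean $\frac12n_k\sqrt{1-d_k^2}$. This mean lies between $N^{2/3}/3$ and
$N$. By the local limit theorem for $W_k$, there is an absolute constant $c>0$
such that
\[
P\{V_k=\pm1\}\ge cN^{-1/2}e^{-I_k},\qquad
P\{V_k\ge-1\}\le2e^{-I_k},\qquad P\{V_k\ge0\}\le e^{-I_k},
\]
the first bound holding for each sign. Since $n_kd_k^2=2^{k-2K-4}N$ and
$N\ge8^K$,
\[
I_{k+1}\ge2I_k\qquad\text{and}\qquad I_1\ge N^{1/3}/16 .
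\]
In particular, each proposal is adopted with probability at most
$\exp(-N^{1/3}/16)$.

To check equilibrium, take a voter whose first nonzero value is $u_k$. Every
ballot other than the prescribed one has $v_k\operatorname{sgn}u_k<1$. On the
event $V_k=-\operatorname{sgn}u_k$, such a ballot turns a tie into a defeat. Her
loss on issue $k$ is therefore at least $\frac c8N^{-1/2}e^{-I_k}$. She gains
nothing on earlier issues, and on later ones she gains at most
\[
\sum_{j>k}P\{V_j\ge-1\}\le2Ke^{-2I_k}.
\]
Because $I_k\ge N^{1/3}/16$ and $K\le\log N$, the loss is the larger once $N$
exceeds an absolute constant.\qed

\section{Conclusion}

With independent values and contested issues, voice credits lead a large
electorate to nearly utilitarian decisions in every equilibrium, once the
number of issues sharing a budget exceeds a power of $\log N$ (and stays below
$N^{1/2-\epsilon}$). With fewer than $\frac13\log_2N$ issues they may do no
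better than one-person-one-vote. It would be interesting to close the gap
between the exponents $1$ and $9$, and to learn what survives when values are
correlated across issues.

\appendix

\section{Two Facts about Poisson Processes}\label{app:poisson}

Both statements can be found in \citet[Chapters 4 and 18]{lp}. Let $\Pi$ be a
Poisson process with finite intensity $\nu$, and write
$(a)_h=a(a-1)\cdots(a-h+1)$.

\medskip\noindent\textbf{Insertion (Mecke) Formula.}
\emph{Let $\nu(A)>0$, and let $\xi_1,\dots,\xi_h$ be drawn from the normalized
restriction of $\nu$ to $A$, independently of one another and of $\Pi$. Then
for every measurable $f\ge0$,}
\begin{equation}\label{eq:mecke}
E\bigl[(\#A)_h\,f(\Pi)\bigr]
=\nu(A)^h\,Ef\bigl(\Pi\cup\{\xi_1,\dots,\xi_h\}\bigr).
\end{equation}

\noindent\textbf{Poincar\'e Inequality.}
\emph{For every bounded measurable $f$,}
\begin{equation}\label{eq:poincare}
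\operatorname{var}f(\Pi)\le
\int E\bigl(f(\Pi\cup\{\xi\})-f(\Pi)\bigr)^2\,\nu(d\xi).
\end{equation}

\section{Proof of Proposition \ref{prop:existence}}\label{app:existence}

Regard each value as a point of the disjoint union
$[-1,0]\sqcup\{0\}\sqcup[0,1]$, placed according to whether it is negative,
zero or positive. Require the corresponding vote to be nonpositive, zero or
nonnegative, respectively. The sincere pairs $(u,v)$ then form a compact metric
space, and the sincere strategies form a nonempty, convex, weakly compact set
of probability measures on it.

If $\Psi$ is continuous, then $G_k(v)$ is jointly continuous in $v$ and the
population strategy, as one sees by conditioning on $M$. The expected payoff
of one strategy against another is therefore jointly continuous, and it is
affine in the first. By Berge's maximum theorem and the Fan--Glicksberg fixed
point theorem, some sincere strategy is optimal against itself among sincere
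strategies. By measurable selection, it assigns to almost every type a best
sincere ballot. Such a ballot is also best among all ballots, since setting
insincere votes to zero preserves feasibility and does not lower the
payoff.\qed

\begin{thebibliography}{99}

\bibitem[Al-Najjar and Smorodinsky(2000)]{ans}
Al-Najjar, N.~I. and R.~Smorodinsky (2000). Pivotal players and the
characterization of influence. \emph{Journal of Economic Theory} 92, 318--342.

\bibitem[Casella(2005)]{casella}
Casella, A. (2005). Storable votes. \emph{Games and Economic Behavior} 51,
391--419.

\bibitem[Casella and S\'anchez(2022)]{cs}
Casella, A. and L.~S\'anchez (2022). Storable votes and quadratic voting: An
experiment on four California propositions. \emph{Journal of Politics} 84.
Also NBER Working Paper 25510.

\bibitem[Eguia et~al.(2023)]{eguia}
Eguia, J.~X., N.~Immorlica, S.~P. Lalley, K.~Ligett, G.~Weyl and D.~Xefteris
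(2023). Efficiency in collective decision-making via quadratic transfers.
arXiv:2301.06206.

\bibitem[Georgescu et~al.(2024)]{georgescu}
Georgescu, L., J.~Fox, A.~Gautier and M.~Wooldridge (2024). Fixed-budget and
multiple-issue quadratic voting. arXiv:2409.06614.

\bibitem[Goeree and Zhang(2017)]{gz}
Goeree, J.~K. and J.~Zhang (2017). One man, one bid. \emph{Games and Economic
Behavior} 101, 151--171.

\bibitem[Hylland and Zeckhauser(1980)]{hz}
Hylland, A. and R.~Zeckhauser (1980). A mechanism for selecting public goods
when preferences must be elicited. Kennedy School of Government Discussion
Paper 70D.

\bibitem[Jackson and Sonnenschein(2007)]{js}
Jackson, M.~O. and H.~F. Sonnenschein (2007). Overcoming incentive constraints
by linking decisions. \emph{Econometrica} 75, 241--257.

\bibitem[Lalley and Weyl(2018)]{lw18}
Lalley, S.~P. and E.~G. Weyl (2018). Quadratic voting: How mechanism design can
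radicalize democracy. \emph{AEA Papers and Proceedings} 108, 33--37.

\bibitem[Lalley and Weyl(2019)]{lw19}
Lalley, S.~P. and E.~G. Weyl (2019). Nash equilibria for quadratic voting.
arXiv:1409.0264.

\bibitem[Last and Penrose(2017)]{lp}
Last, G. and M.~Penrose (2017). \emph{Lectures on the Poisson Process}.
Cambridge University Press.

\bibitem[Myerson(1998)]{myerson98}
Myerson, R.~B. (1998). Population uncertainty and Poisson games.
\emph{International Journal of Game Theory} 27, 375--392.

\bibitem[Myerson(2000)]{myerson00}
Myerson, R.~B. (2000). Large Poisson games. \emph{Journal of Economic Theory}
94, 7--45.

\bibitem[Posner and Stephanopoulos(2017)]{ps}
Posner, E.~A. and N.~O. Stephanopoulos (2017). Quadratic election law.
\emph{Public Choice} 172, 265--282.

\bibitem[Posner and Weyl(2018)]{pw}
Posner, E.~A. and E.~G. Weyl (2018). \emph{Radical Markets}. Princeton
University Press.

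\end{thebibliography}

\end{document}
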